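\documentclass[12pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\DeclareMathOperator{\Fac}{Fac}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{openquestion}[theorem]{Open Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\def\u{{\mathbf u}}\def\v{{\mathbf v}}\def\t{{\mathbf t}}
\def\y{{\mathbf y}}\def\z{{\mathbf z}}\def\dd{{\mathbf d}}
\def\T{{\mathbf T}}\def\W{{\mathbf W}}

\title{Sharp bounds on the subword complexity\\ of power-free words}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We settle a conjecture and answer a question of Shallit and Shur on the extreme values of the subword complexity of power-free words. We prove that\\
-- every square-free infinite word has at least $3n$ factors of length $n$;\\
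-- for each $n\ge 23000$, some square-free ternary infinite word has exactly $3n$ such factors;\\
-- consequently, the ternary Thue word does not have minimum complexity among square-free ternary words, and no other word does;\\
-- the largest linear growth constant of a $(\frac73)$-power-free binary word is $\frac{11}3$, and the words attaining it have a simple description.
\end{abstract}

\section{Introduction}

An aperiodic infinite word has at least $n+1$ factors of length $n$, by the theorem of Morse and Hedlund \cite{MH}. Shallit and Shur \cite{SS} asked how the range of possible complexities changes when the word must also avoid a given power. For overlap-free binary words their answer is complete: the Thue-Morse word has the minimum complexity, and the twisted Thue-Morse word has the maximum. For two other basic classes it is partial.

The first class consists of the $(\frac73)$-power-free binary words. The results of \cite{SS} place the largest value of $\limsup p(n)/n$ in this class between $\frac72$ and $4$, and its authors ask for the exact value and for the words attaining it. The second class consists of the square-free ternary words. They conjecture that the ternary Thue word $\T$ has minimum complexity there, and prove that it is essentially the only candidate. Later work has dealt with the least critical exponent of words of complexity $2n$ or $2n+1$; see Currie and Rampersad \cite{CR} and Currie \cite{Cu}. To our knowledge, the two problems above have remained open. We solve both; see Table~\ref{tab1}.

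\begin{table}[!htb]
\caption{Earlier and new results.}\label{tab1}
\begin{center}
\def\arraystretch{1.25}
\begin{tabular}{|l|l|l|}
\hline
Quantity & In \cite{SS} & Here\\
\hline
\multicolumn{3}{|c|}{$(\frac73)$-power-free binary words}\\
\hline
largest $\limsup p(n)/n$ & between $\frac72$ and $4$ & $\frac{11}3$\\
\hline
\multicolumn{3}{|c|}{Square-free ternary words}\\
\hline
lower bound for $p(n)$ & $p_{\T}(n)$ (conjectured) & $3n$, over any alphabet\\
\hline
least value of $p(n)$ & $p_{\T}(n)$ (conjectured) & $3n$, for $n\ge 23000$\\
\hline
word of minimum complexity & $\T$, if there is one & none\\
\hline
\end{tabular}
\end{center}
\end{table}

Section~2 treats binary words. Section~3 proves the bound $3n$, constructs the ternary words that meet it, and ends with two questions we have not settled. None of the proofs uses a computer.

\subsection{Definitions and notation}

Alphabets are finite, and infinite words are right-infinite unless stated otherwise. The \emph{position} of an occurrence of a factor is the number of letters before it. We write $\Fac(\u)$ for the set of finite factors of $\u$, and $p_{\u}(n)$ for the number of those of length $n$. The \emph{linear growth constant} of $\u$ is $\limsup_{n\to\infty}p_{\u}(n)/n$. A word $\u$ has \emph{minimum complexity} in a class if $p_{\u}(n)\le p_{\v}(n)$ for all $n$ and all $\v$ in the class. An infinite word is \emph{recurrent} if each of its factors occurs infinitely often.

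The \emph{exponent} of a nonempty finite word is its length divided by its least period. A word is \emph{$\alpha$-power-free} if all its nonempty factors have exponent less than $\alpha$, and \emph{square-free} if this holds for $\alpha=2$. A bar denotes the complement of a binary word.

Let $\mu$ be the morphism $0\to01$, $1\to10$, and let $\t=t_0t_1\cdots=01101001\cdots$ be the Thue-Morse word, its fixed point. This word is overlap-free, that is, it has no factor of exponent greater than $2$ \cite{Th}. For $n\ge2$ we have \cite{Br,LV}
\begin{equation}\label{e:TM}
p_{\t}(n+1)=\begin{cases}
4n-2^i,&\text{if }2^i\le n\le 3\cdot2^{i-1};\\
2n+2^{i+1},&\text{if }3\cdot2^{i-1}\le n\le 2^{i+1}.
\end{cases}
\end{equation}

The ternary Thue word is $\T=T_1T_2\cdots=012021012102\cdots$, where $T_i$ counts the $0$'s between the $i$'th and $(i{+}1)$'st occurrences of $1$ in $\t$. It is square-free and recurrent, its letters $0$ and $2$ alternate, and $p_{\T}(n)=p_{\t}(n+1)$ for $n\ge2$; see \cite[Section 3.1]{SS}.

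\section{Maximum subword complexity in small languages}

We rely on two known results. The first is due to Restivo and Salemi \cite{RS} for overlap-free words and to Karhum\"aki and Shallit \cite{KS} in general; we use the form given in \cite{RSS}.

\begin{lemma}\label{l:fact}
Every $(\frac73)$-power-free infinite binary word can be written uniquely as $x\mu(\v)$, where $x\in\{\varepsilon,0,1,00,11\}$ and $\v$ is $(\frac73)$-power-free.
\end{lemma}

Fix a $(\frac73)$-power-free infinite binary word $\u$. Put $\u_0=\u$, and define $x_k$ and $\u_{k+1}$ by $\u_k=x_k\mu(\u_{k+1})$. Since $\mu^k(\u_k)$ is a suffix of $\u$ for every $k$, we have $\Fac(\t)\subseteq\Fac(\u)$.

Call a binary word \emph{foreign} if it is not a factor of $\t$, and \emph{minimal foreign} if, in addition, none of its proper factors is foreign. The second result is due to Shur; see \cite[Section 2]{SS}.

\begin{lemma}\label{l:forb}
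Let $a_k$ be the last letter of $\mu^k(0)$. Up to complement, the minimal foreign words are $000$ and the words $a_k\mu^k(010)0$ and $a_k\mu^k(101)0$, $k\ge0$.
\end{lemma}

Here is our result for binary words. Three lemmas precede its proof.

\begin{theorem}\label{t:73}
Let $\u$ be a $(\frac73)$-power-free infinite binary word.
\begin{itemize}
\item[(a)] For all $n\ge3$ we have $p_{\u}(n+1)\le\frac{11}3n-1$. For each $n=3\cdot2^k$, equality holds for some $\u$.
\item[(b)] The linear growth constant of $\u$ equals $\frac{11}3$ if and only if the sequence of lengths $|x_0|\,|x_1|\,|x_2|\cdots$ contains $1^\ell2$ for every $\ell$.
\item[(c)] Words with linear growth constant $\frac{11}3$ exist.
\end{itemize}
\end{theorem}

As in \cite{SS}, we count foreign factors by their positions. Let $c_k$ be the least $c\ge0$ such that no foreign word of length $3\cdot2^k+1$ occurs in $\u$ at a position $\ge c$. Let $h_k=\sum_{i<k}2^i|x_i|$ be the position of the suffix $\mu^k(\u_k)$. The word $\mu^k(00100)$ contains $a_k\mu^k(010)0$ at position $2^k-1$. Hence
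\begin{equation}\label{e:occ}
\text{if $\mu^k(00100)$ or its complement occurs at position $h$, then } c_{k+1}\ge h+2^k.
\end{equation}

\begin{lemma}\label{l:ck}
If $|x_k|\le1$, then $c_{k+1}\le 3\cdot2^{k-1}$. If $|x_k|=2$, and $\ell\le k$ is the largest number such that $|x_{k-1}|=\cdots=|x_{k-\ell}|=1$, then
$$2^{k-\ell-2}\le 2^{k+1}-c_{k+1}\le2^{k-\ell}.$$
In particular, $c_k\le2^k-1$ for all $k$.
\end{lemma}

\begin{proof}
By Lemma~\ref{l:forb}, a word of length $4$ avoiding $000$ and $111$ is not foreign. So $c_0=0$.

We first estimate $h_k$. Trivially $h_k<2^{k+1}$. If $\u_{i+1}$ begins with $aa$, then $x_i\in\{\varepsilon,a\}$, for otherwise $\u_i$ contains $aaa$ or $\bar aa\bar aa\bar a$. If $x_i=a$, then $\u_i$ again begins with $aa$. So if $|x_k|=2$, then either $\ell=k$, or $x_j=\varepsilon$ for $j=k-\ell-1$; this was observed in \cite{RSS}. In these two cases, respectively,
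\begin{equation}\label{e:def}
2^k-h_k=1\qquad\text{and}\qquad 2^k-h_k=2^{j+1}-h_j>0 .
\end{equation}
Now $h_k=h_{k-1}+2^{k-1}|x_{k-1}|$ gives $h_k\le3\cdot2^{k-1}$: use $h_{k-1}<2^{k-1}$ if $|x_{k-1}|=2$, and $h_{k-1}<2^k$ otherwise. Inserting this bound for $h_j$ into \eqref{e:def}, we get $2^{k-\ell-2}\le2^k-h_k\le2^{k-\ell}$ whenever $|x_k|=2$.

Next, a factor $y$ of $\u_k$ of length $7$ is not foreign, unless $|x_k|=2$ and $y$ is a prefix. Indeed, $y$ lies in $\mu(\u_{k+1})$ or in $a\mu(\u_{k+1})$, where $a$ is the last letter of $x_k$. So it lies in $\mu(y')$ for a length-$4$ factor $y'$ of $\u_{k+1}$ or of $\bar a\u_{k+1}$. By the previous paragraph $\u_{k+1}$ does not begin with $\bar a\bar a$. Thus $y'$ avoids $000$ and $111$, and $y'\in\Fac(\t)$.

Every factor of $\mu^k(\u_k)$ of length $6\cdot2^k+1$ lies in the image of seven consecutive letters. Therefore $c_{k+1}\le h_k$ if $|x_k|\le1$, and $c_{k+1}\le h_k+2^k$ if $|x_k|=2$. In the latter case $\u_k$ begins with $001001$ or its complement, since it avoids $000$, $01010$ and their complements. Then $c_{k+1}=h_k+2^k$ by \eqref{e:occ}.
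\end{proof}

\begin{lemma}\label{l:count}
We have $p_{\u}(3\cdot2^k+1)=10\cdot2^k+c_k$. Moreover, with $C_k=\max\{c_k,\,c_{k+1}-2^k\}$,
$$
p_{\u}(n+1)\le\begin{cases}
3n+2^k+C_k,&\text{if }3\cdot2^k\le n\le4\cdot2^k;\\
4n-4\cdot2^k+c_{k+1},&\text{if }4\cdot2^k\le n\le6\cdot2^k.
\end{cases}
$$
\end{lemma}

\begin{proof}
The difference $p_{\u}(n)-p_{\t}(n)$ is the number of foreign factors of length $n$. For $n=3\cdot2^k+1$ it is at most $c_k$. If $c_k>0$, then a minimal foreign word of length $3\cdot2^i+2$, with $i<k$, occurs at position $c_k-1$. Since $c_k<2^k$, this occurrence lies in each of the length-$n$ factors at positions $0,\ldots,c_k-1$. These factors are distinct, because two equal ones would form a cube. With \eqref{e:TM}, this proves the equality.

For $n\le6\cdot2^k$ there are at most $c_{k+1}$ foreign factors of length $n+1$. With \eqref{e:TM}, this gives the second inequality.

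For the first, let $n=3\cdot2^k+\delta$ with $0\le\delta\le2^k$. A foreign factor of length $n+1$ at a position $\ge C_k$ contains a minimal foreign word. As $C_k\ge c_k$, this word is longer than $3\cdot2^k+1$, so its length is $3\cdot2^k+2$. Its position is less than $c_{k+1}$, and hence lies in $[C_k,C_k+2^k)$.

We claim that there is at most one such occurrence. Otherwise $Z=\mu^k(010)$ overlaps itself or its complement with a shift $d$, where $0<d<2^k$. In the first case $Z$ has period $d$. In the second, a shift by $d$ complements the letters of $Z$, and so does a shift by $2^k$; hence the suffix of $Z$ of length $3\cdot2^k-d$ has period $2^k-d$. Either way $Z$ contains a cube, which is false.

The single occurrence lies in at most $\delta$ factors of length $n+1$. So $p_{\u}(n+1)\le p_{\t}(n+1)+C_k+\delta=3n+2^k+C_k$.
\end{proof}

Call an infinite binary word $\y$ \emph{good} if it begins with $0010011$, and the prefix $1001001$ is the only occurrence in $1\y$ of a word of exponent $\ge\frac73$. A good word is $(\frac73)$-power-free. The next lemma could also be read off the automaton of \cite{RSS}; we give a direct proof by standard arguments.

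\begin{lemma}\label{l:good}
\leavevmode
\begin{itemize}
\item[(a)] If $\y$ is good and $j\ge0$, then all proper suffixes of $\mu^j(1\y)$ are $(\frac73)$-power-free.
\item[(b)] Let $\z$ be a $\mu$-image that begins with $\mu^4(0)$ and whose proper suffixes are $(\frac73)$-power-free. Replacing the first three letters of $\z$ by a single $0$ gives a good word.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Let a factor $F$ of a $\mu$-image have period $q$ and length greater than $2q$. If $q$ were odd, each pair of adjacent letters of $F$ would be a block $\mu(a)$ or a shift of a block by $\pm q$. Then the letters of $F$ would alternate, which is incompatible with an odd period. So $q$ is even, and the blocks that meet $F$ form a word $\mu(f)$ in which $f$ has period $q/2$.

Iterating, a factor $F$ of $\mu^j(1\y)$ with period $q$ and length $\ge7q/3$ lies in $\mu^j(f)$, where $f$ occurs in $1\y$, has period $q/2^j$, and has length $\ge|F|/2^j$. This occurrence must be the prefix $1001001$. Hence $q=3\cdot2^j$, and $F$ is the whole prefix $\mu^j(1001001)$.

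(b) If $\y$ is the new word, then $1\y=10010011\cdots$. A factor of exponent $\ge\frac73$ must start at position $0$ or $1$. The word $00100$ is not a factor of a $\mu$-image, so it occurs in $1\y$ only at position $1$. A factor at position $0$ or $1$ with period $q\ge4$ and length $\ge7q/3$ has length at least $q+6$, and would repeat this occurrence. For $q\le3$, inspection leaves only the prefix $1001001$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:73}]
Lemma~\ref{l:good}(b) with $\z=\t$ provides a good word $\y_0$.

(a) Substitute $C_k\le2^k-1$ and $c_{k+1}\le2^{k+1}-1$ into Lemma~\ref{l:count}. The bounds become $3n+2^{k+1}-1$ and $4n-2^{k+1}-1$. Both are at most $\frac{11}3n-1$, since $n/3\le2^{k+1}\le2n/3$. For $k=0$ equality always holds. For $k\ge1$, let $\u$ be $\mu^{k-1}(1\y_0)$ without its first letter. Then $c_k=2^k-1$ by \eqref{e:occ}, so $p_{\u}(3\cdot2^k+1)=11\cdot2^k-1$.

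(b) Put $\gamma=\limsup c_k/2^k\le1$. Then $\limsup C_k/2^k\le\max\{\gamma,2\gamma-1\}=\gamma$. By Lemma~\ref{l:count}, the linear growth constant is at least $(10+\gamma)/3$, and at most the larger of $3+(1+\gamma)/3$ and $4-(4-2\gamma)/6$. So it equals $(10+\gamma)/3$. By Lemma~\ref{l:ck}, $\gamma=1$ exactly when the numbers $\ell$ in that lemma are unbounded.

(c) For $j\ge4$, let $\varphi_j(\y)$ be obtained from $\mu^j(0\bar\y)$ by replacing the first three letters by $0$. By Lemma~\ref{l:good}, $\varphi_j$ maps good words to good words. It also strictly increases the length of the common prefix of two distinct words. Hence the limits
$$\y^{(j)}=\lim_{r\to\infty}\varphi_j\varphi_{j+1}\cdots\varphi_r(\y_0)$$
exist. They are $(\frac73)$-power-free, begin with $00100$, and satisfy $\y^{(j)}=\varphi_j(\y^{(j+1)})$.

Take $\u=\y^{(4)}$ and $k=4+5+\cdots+r$. Up to complement, $\u$ has the suffix $\mu^{k-r}(\y^{(r)})$, and $\y^{(r)}$ has the suffix $\mu^r(\y^{(r+1)})$ at position $2^r-2$. So \eqref{e:occ} applies with $h\ge2^{k-r}(2^r-2)$ and gives $c_{k+1}/2^{k+1}\ge1-2^{-r}$. Thus $\gamma=1$.
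\end{proof}

\section{Minimum subword complexity of square-free words}

We now state the two main results.

\begin{theorem}\label{t:lower}
Every square-free infinite word $\W$ satisfies $p_{\W}(n)\ge3n$ for all $n$.
\end{theorem}

\begin{theorem}\label{t:exact}
For every $n\ge23000$ there is a square-free ternary infinite word $\W$ with $p_{\W}(n)=3n$.
\end{theorem}

\begin{corollary}
No square-free ternary infinite word has minimum complexity in this class. In particular, the conjecture of Shallit and Shur is false.
\end{corollary}

\begin{proof}
By \cite[Section 3.1]{SS}, a word of minimum complexity has the same factors as $\T$, up to renaming the letters. By \eqref{e:TM}, $p_{\T}(n)>3n$ whenever $n$ is not a power of $2$. Now apply Theorem~\ref{t:exact}.
\end{proof}

\begin{remark}
Part of the conjecture survives: $p_{\T}(2^k)=3\cdot2^k$, so $\T$ is optimal at every power of $2$. Some restriction on $n$ is needed in Theorem~\ref{t:exact}, because square-free ternary infinite words have at least $10$ factors of length $3$ (see \cite[Section 3.1]{SS}).

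Over five letters no restriction is needed. For $n\ge3$ take $ST_1ST_2\cdots$, where $S=3M4$ has length $n-1$ and $M$ is a factor of $\T$; for $n=2$ take $S=3$. A square containing $3$ or $4$ would have period divisible by $n$ and would give a square in $\T$, so this word is square-free. It clearly has at most $3n$ factors of length $n$.
\end{remark}

\subsection{The lower bound}

We use the following fact of Thue \cite{Th}.
\begin{itemize}
\item[($\star$)] A square-free infinite word has at least three letters. If it has exactly three, then it contains $ab$ for every two distinct letters $a,b$.
\end{itemize}

Let $\W$ be square-free and recurrent, and let $n\ge1$. The \emph{Rauzy graph} $G$ has the length-$n$ factors of $\W$ as vertices. Each factor of length $n+1$ is an edge from its prefix to its suffix. The graph is strongly connected, and $\W$ describes an infinite walk in it. Paths may repeat edges. A path with $\ell$ edges spells a word of length $n+\ell$; we call the path \emph{legal} if this word is a factor of $\W$.

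\begin{lemma}\label{l:paths}
\leavevmode
\begin{itemize}
\item[(a)] Let $C$ be a nonempty closed path and $0\le t\le|C|$. If $C$ preceded by its last $t$ edges, or followed by its first $t$ edges, is legal, then $|C|\ge n+1+t$.
\item[(b)] If two distinct legal paths lead from $u$ to $v$, then at least one of them has length $\ge n+1$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) The spelled word has period $|C|$ and length $n+|C|+t$, which must be less than $2|C|$.

(b) Suppose the lengths are $\ell\le\ell'\le n$. A path of length at most $n$ is determined by its length and its endpoints, so $\ell<\ell'$. The suffix of $u$ of length $n-\ell$ is a prefix of $v$. It therefore occurs at positions $\ell$ and $\ell'$ in the word spelled by the longer path. Since $\ell'-\ell\le n-\ell$, these two occurrences produce a square.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:lower}]
Every infinite word contains all factors of some recurrent word, so we may assume that $\W$ is recurrent. Write $p=p_{\W}$; then $p(1)\ge3$. By induction, it suffices to prove that
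$$p(n+1)-p(n)\le2\quad\Longrightarrow\quad p(n+1)\ge3(n+1).$$

A vertex of $G$ is \emph{special} if its out-degree is at least $2$. Under our assumption there is one special vertex, of out-degree at most $3$, or there are two, both of out-degree $2$. An \emph{arc} is a nonempty path between special vertices with no special vertex inside. Arcs are legal and cover all $p(n+1)$ edges. Two arcs that share an edge coincide from that edge on. We write $s(a,b)$ for the length of the longest common suffix of arcs $a$ and $b$.

A \emph{return} to a vertex $u$ is a nonempty legal closed path at $u$ that does not visit $u$ in between. After its first visit to $u$, the walk of $\W$ is a square-free sequence of returns, so ($\star$) applies to it. In particular, a unique special vertex has out-degree $3$. Three cases remain.

\medskip
\noindent\emph{Case 1: there is one special vertex $u$; or there are two, $u$ and $v$, with an arc $u\to u$ and no arc $v\to v$.}
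Exactly three arcs $a,b,c$ end at $u$, and the returns to $u$ are $a$, $eb$, $ec$. Here $e$ is the arc $u\to v$, or the empty path if $v$ does not exist. Let $s_1$ and $s_2$ be the least and the greatest of $s(a,b),s(a,c),s(b,c)$. Then
$$p(n+1)=|a|+|eb|+|ec|-|e|-s_1-s_2.$$
Let $X$ be a return that shares its last $s_2$ edges with another return. Choose $Y\in\{eb,ec\}$ different from $X$, and let $Z$ be the third return. By ($\star$), any return can follow any other. So Lemma~\ref{l:paths}(a) gives
$$|X|\ge n+1+s_2,\qquad |Y|\ge n+1+|e|,\qquad |Z|\ge n+1+s_1 .$$
Adding these inequalities proves the claim.

\medskip
\noindent\emph{Case 2: the arcs are $a\colon u\to u$, $b\colon u\to v$, $c\colon v\to v$, $d\colon v\to u$.}
Here
$$p(n+1)=\big(|a|-s(a,d)\big)+\big(|c|-s(c,b)\big)+|bd|.$$
Since $aa$ and $cc$ are illegal, $da$ and $bc$ are legal. By Lemma~\ref{l:paths}(a), the first two terms are at least $n+1$. The only possible returns to $u$ are $a$, $bd$, $bcd$. All three are needed, so $bd$ is legal and $|bd|\ge n+1$.

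\medskip
\noindent\emph{Case 3: the arcs are $a,b\colon u\to v$ and $c,d\colon v\to u$, with $|a|\le|b|$ and $|c|\le|d|$.}
Here
$$p(n+1)=\big(|b|-s(a,b)\big)+\big(|d|-s(c,d)\big)+|ac|.$$
Deleting the common suffix of $a$ and $b$ leaves two distinct legal paths with the same endpoints. So the first term is at least $n+1$ by Lemma~\ref{l:paths}(b), and likewise the second. If $ac$ is illegal, the returns to $u$ are $ad$, $bc$, $bd$, and by ($\star$) the path $(bc)(ad)$ is legal. Thus $ac$ or $ca$ is legal, and $|ac|\ge n+1$.
\end{proof}

\subsection{Ternary words meeting the bound}

Case 3 suggests the shape of an extremal word: two words $P$ and $S$, arranged as the letters of $\t$ and separated by single letters. The difficulty is to do this over three letters for every large value of $|P|+|S|$.

We use a variant of Pansiot's encoding \cite{Pa}, as developed by Shur \cite{Sh}. Our runs of lengths $2,3,4$ are the edges of weights $1,2,3$ in his graph of jumps. The notion of closedness, and the idea of adjusting lengths by interchangeable blocks, also come from \cite{Sh}. The test for square-freeness given there excludes the near-squares that extremal words must contain, so we need a finer one.

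A word $\dd=d_0d_1\cdots$ over $\{+,-\}$ defines a ternary word by $W_0=0$ and $W_{i+1}\equiv W_i\pm1\pmod3$, with the sign $d_i$. This word has a square of period $q$ if and only if $\dd$ has a factor of length $2q-1$ and period $q$ whose first $q$ signs sum to $0$ modulo $3$.

We describe $\dd$ by the lengths of its maximal runs of equal signs, the first run being positive. These lengths are given in turn by a word $\Omega$ over six \emph{symbols}. A symbol $s$ stands for the runs $4\,4\,\sigma(s)$, where $\sigma(s)$ is as follows.
$$
\begin{array}{c|cccccc}
s&A_0&A_1&A_2&A_3&A_4&B\\ \hline
\sigma(s)&2&232&2(32)^2&2(32)^3&2(32)^4&242\\
\ell(s)&10&15&20&25&30&16\\
\text{value}&2&1&0&2&1&0
\end{array}
$$
Here $\ell(s)$ is the number of signs, and we extend $\ell$ additively to words. The \emph{value} is the sum of the signs modulo $3$ when the first sign is $+$. Each symbol has an odd number of runs, so consecutive symbols start with opposite signs.

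A word of symbols is \emph{closed} if its length is even and the alternating sum of its values is divisible by $3$. Closed words of run lengths are defined in the same way, with the lengths as values. The two runs $44$ that open a symbol form a \emph{marker}. Markers are the only occurrences of $+^4-^4$ and $-^4+^4$ in $\dd$. The whole sequence of runs has the form $\cdots2X2X'2\cdots$ with $X,X',\ldots\in\{3,4,44\}$.

\begin{lemma}\label{l:crit}
Let $\Omega$ be recurrent. Suppose that for all symbols $f,g,m,m'$ and all words $w$:
\begin{itemize}
\item[(i)] if $fwmwg$ is a factor of $\Omega$ and $wm$ is closed, then $(f,m,g)$ is $(A_0,A_2,A_0)$ or $(A_1,A_4,A_1)$;
\item[(ii)] if $fwmm'wg$ is a factor of $\Omega$ and $wmm'$ is closed, then $(m,g)\ne(A_0,B)$ and $(m',f)\ne(A_0,B)$.
\end{itemize}
Then the ternary word defined by $\Omega$ is square-free.
\end{lemma}

\begin{proof}
By recurrence we may replace $\Omega$ by a two-sided infinite word with the same factors. Suppose there is a square of period $q$. Extend the corresponding factor of $\dd$ to a maximal factor $F$ with period $q$. Then $|F|\ge2q-1$.

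We use the following step twice, once with symbols and once with runs as items. Take two boundaries between items, $r$ items apart, with a closed word between them. Compare the items to the right of the two boundaries, and those to the left, for as long as they agree. We obtain either a square $xx$ with $|x|=r$ and $x$ closed, or a factor
\begin{equation}\label{e:near}
f\,w\,M\,w\,g,\qquad |wM|=r,\quad wM\text{ closed},\quad M\ne\varepsilon,\quad g\ne m,\quad f\ne m',
\end{equation}
where $m$ and $m'$ are the first and last items of $M$.

\medskip
\noindent\emph{Case 1: $F$ contains two markers at distance $q$.}
They have the same signs, so the word of symbols between their starting points is closed. Apply the step to symbols. A closed square gives a factor as in (i) with $g=m$, which is excluded. So we have \eqref{e:near}.

For $s\ne s'$, let $\lambda(s,s')$ be the length of the longest common prefix of the sign words with runs $\sigma(s)44$ and $\sigma(s')44$, both starting with $+$. Then
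$$\lambda(A_i,A_j)=5+5\min\{i,j\},\qquad\lambda(A_0,B)=8,\qquad\lambda(A_i,B)=5\quad(i\ge1).$$
Thus $\lambda(s,s')\le\ell(s)-5$, except that $\lambda(A_0,B)=\ell(A_0)-2$. Each $\sigma(s)$ is a palindrome, so the same numbers describe common suffixes. Therefore $q=\ell(w)+\ell(M)$ and $|F|=q+\ell(w)+8+\lambda(m,g)+\lambda(m',f)$, whence
\begin{equation}\label{e:ineq}
8+\lambda(m,g)+\lambda(m',f)\ge\ell(M)-1 .
\end{equation}
If $|M|\ge3$, the left side is at most $\ell(m)+\ell(m')+4$, and the right side is at least $\ell(m)+\ell(m')+9$. If $|M|=2$, then by (ii) the left side is at most $\ell(M)-2$. If $|M|=1$, then by (i) the inequality reads $18\ge19$ or $28\ge29$. So \eqref{e:ineq} fails in every case.

\medskip
\noindent\emph{Case 2: $F$ contains no two markers at distance $q$.}
The factor coming from the square has the form $uiu$, where $i$ is a sign and $|u|=q-1\ge1$. Suppose $u$ is constant. There are no runs of length $1$, so $uiu$ is constant; then $3\mid q$ and some run has length at least $5$, which is false. Hence $F$ has two sign changes at distance $q$, with a closed word of runs between them.

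Apply the step to runs. If we get a square, write it as $wMwM$ with $|M|=1$. If we get \eqref{e:near}, then $|F|\ge2q-1$ means that
\begin{equation}\label{e:runs}
\min\{m,g\}+\min\{m',f\}\ge(\text{sum of the runs in }M)-1 .
\end{equation}
All runs have length at least $2$, so $|M|\le2$. In both situations we have a factor $wMw$ of the run sequence with $|M|\in\{1,2\}$ and $wM$ closed. By the assumption of this case, $w$ does not contain $44$.

If $r=2$, then $wM$ consists of two equal runs, so $wM=44$. Now $|M|=1$ requires the factor $444$, which does not occur. If $|M|=2$, then $f=g=2$, contradicting \eqref{e:runs}.

If $r\ge4$, then $|w|\ge2$, so $w$ contains a $2$. Its two copies are an even number of runs apart, so an even number of markers lie between them. Every marker in $wMw$ meets $M$, and $M$ is too short to meet two markers. Hence $wMw$ contains no marker, and is a factor of $4\sigma(s)4$ for some $s$. It has at least six runs, so $s=A_i$. The run $4$ occurs only at the two ends of $4\sigma(A_i)4$, and $|w|\ge2$, so $wMw$ lies inside $\sigma(A_i)$. A closed word of alternating $2$'s and $3$'s has at least six runs. So $wMw$ has at least ten runs, while $\sigma(A_i)$ has at most nine, a contradiction.
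\end{proof}

Now let $\pi$ be a prefix of $\T$ ending with $2$. Form a word $D$ from $\pi$ by replacing each $0$ with $A_3A_3$, each $2$ with $BB$, and each $1$, independently, with one of $A_1A_1$, $A_1A_4$, $A_4A_4$. Thus $D$ begins with $A_3$, ends with $B$, and contains neither $A_0$ nor $A_2$. Define the \emph{tails} $J_c$, the \emph{segments} $E_c$, and the word $\Omega$ by
$$J_0=A_2,\qquad J_1=A_0A_1A_0,\qquad J_2=A_0A_4A_0,$$
$$E_c=A_2DJ_c,\qquad \Omega=E_{T_1}E_{T_2}E_{T_3}\cdots .$$
All three segments are closed, since each pair in $D$ consists of symbols of equal value. No segment is a prefix of another. The first symbols of the segments, called \emph{heads}, are exactly the symbols $A_2$ at even positions of $\Omega$. So two occurrences of a word at even distance have their heads in the same places.

\begin{lemma}\label{l:omega}
The word $\Omega$ satisfies the hypotheses of Lemma~\ref{l:crit}.
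\end{lemma}

\begin{proof}
The word $\Omega$ is recurrent because $\T$ is. For (i), note that $|w|$ is odd, and consider three cases.

\medskip
\noindent\emph{The factor $wmw$ contains no head.} Then it lies in some $DJ_c$, and $w$ does not contain $A_2$. If $w$ contains $A_0$, then $wm$ is $A_0A_1$ or $A_0A_4$, and neither is closed. So $w$ contains neither symbol. If $wmw$ meets the tail, then $m$ is the first symbol of the tail. In that case $w$ is the single symbol $A_1$ or $A_4$ and also ends with $B$, which is absurd. So $wmw$ lies in $D$. Its first, third, fifth, \dots\ symbols form a square. Under the map $A_3\mapsto0$, $A_1,A_4\mapsto1$, $B\mapsto2$ they give a square in $\pi$, which is impossible.

\medskip
\noindent\emph{The symbol $m$ is a head}, say of $E_c$. The first copy of $w$ ends a segment, and the second copy begins where $DJ_c$ begins. No segment ends with a symbol of $D$ or with $BA_0$, so $DJ_c$ is a prefix of $w$. The word $DJ_c$ occurs in $\Omega$ only after a head, so $f$ is a head too. Then $fwmw$ is the square of a product of segments, and $\T$ contains a square, which is impossible.

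\medskip
\noindent\emph{The word $w$ contains a head, and $m$ is not a head.} Write $w=zw'y$, where $z$ contains no head, $w'$ is a product of segments, and $y$ begins with the last head of $w$. Then $ymz$ is a segment $E_c$. The word $\T$ has a factor $aucua'$, where $u$ lists the segments of $w'$, the segment $E_a$ ends with $z$, and $E_{a'}$ begins with $y$. As $\T$ is square-free, $a\ne c\ne a'$.

The segment $E_0$ shares a prefix of length $|D|+1$, and no nonempty suffix, with each of the other two. The segments $E_1$ and $E_2$ share a prefix of length $|D|+2$ and a suffix of length $1$. Now $|y|+|z|=|E_c|-1$ leaves the following possibilities.
\begin{itemize}
\item $c=0$ and $z=\varepsilon$. Then $(f,m,g)=(A_0,A_2,A_0)$.
\item $c=2$, $a=a'=1$ and $|z|=1$. Then $(f,m,g)=(A_1,A_4,A_1)$.
\item $c=1$ and $a=a'=2$. Then $\T$ contains $2u1u2$. By the definition of $\T$, the word $\t$ contains $00v0v00$ for some $v$, and hence an overlap. This is impossible.
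\end{itemize}
This proves (i).

\medskip
In (ii), $|w|$ is even. Let $w=\varepsilon$; then $m$ and $m'$ have equal values. The neighbours of $A_0$ in $\Omega$ are $B,A_1,A_2,A_4$, none of which has value $2$. So neither $m$ nor $m'$ is $A_0$.

Now let $|w|\ge2$. If $m'=A_0$, then $w$ begins with $A_1A_0$, $A_4A_0$ or $A_2A_3$. None of these is ever preceded by $B$, so $f\ne B$. If $m=A_0$ is the last symbol of a tail, then $w$ ends with $A_0A_1$ or $A_0A_4$, so $g=A_0$. If $m=A_0$ is the first symbol of a tail, then the second symbol of $w$ is a head. Hence $m$ and $g$ are at the same distance from the preceding head. So $g$ is also the first symbol of a tail, and $g\ne B$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:exact}]
By Lemmas~\ref{l:crit} and~\ref{l:omega}, each choice of $D$ gives a square-free ternary word. Put $n=\ell(E_1)=\ell(D)+55$. We first show that a suffix of this word has at most $3n$ factors of length $n$.

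Tails occur at odd positions of $\Omega$, so their sign words start with $-$. Put
$$U=-^4+^4-^2+^3,\qquad U'=+^3-^2,\qquad V=-^3+^2-^3+^2-^3 .$$
Expanding the runs, we find that the sign word of $J_c$ is $UK_cU'$, where
$$K_0=(--),\qquad K_1=(+-)\,V\,(-+),\qquad K_2=(+-)\,V\,(++)\,V\,(-+).$$
So a suffix of $\dd$ has the form $QK_{T_2}QK_{T_3}\cdots$ for a fixed word $Q$. The sum of each $QK_c$ is divisible by $3$, because the segments are closed. So is the sum of $V(++)$. Therefore all copies of $Q$ encode the same ternary word $P$, and all copies of $V$ encode the same word $S$. The corresponding square-free word $\W$ is a product of the words
$$Pz,\qquad PySx,\qquad PySz'Sx$$
in the order given by $T_2T_3\cdots$. Here $x,y,z,z'$ are letters, and $|PySx|=n$.

Since $\T$ avoids $00$, a length-$n$ factor that covers a displayed $z$ is a factor of $SxPzPyS$. One that covers a displayed $z'$ is a factor of $PySz'SxP$. Both of these words have length $2n-1$. Every other length-$n$ factor is a factor of the periodic word $(PySx)^\omega$. Each of the three kinds contributes at most $n$ factors. With Theorem~\ref{t:lower}, we get $p_{\W}(n)=3n$.

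\medskip
It remains to determine which lengths $\ell(D)$ are available. Let $\pi$ end at the $k$'th letter $2$ of $\T$. It contains $k$ letters $0$, $k$ letters $2$, and some number $b_k$ of letters $1$. The possible values of $\ell(D)$ are then all the integers congruent to $7k$ modulo $15$ in the interval
$$I_k=[\,82k+30b_k,\ 82k+60b_k\,].$$
Since $\T$ avoids $0202$ and $11$, we have $\lfloor k/2\rfloor\le b_k\le2k$ and $b_{k+15}-b_k\le30$. So the left end of $I_{k+15}$ exceeds that of $I_k$ by at most $82\cdot15+30\cdot30=2130$. For $k\ge142$, the length $30b_k$ of $I_k$ is at least $2130$, and the two intervals meet.

As $k$ runs through $142,\ldots,156$, the number $7k$ runs through all residues modulo $15$. Hence $\ell(D)$ takes every value from $82\cdot156+30\cdot312=22152$ on, and $n$ takes every value from $22207$ on.
\end{proof}

We have not tried to minimize the threshold in Theorem~\ref{t:exact}.

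\begin{openquestion}
For which $n<23000$ does every square-free ternary infinite word have more than $3n$ factors of length $n$?
\end{openquestion}

The words of Theorem~\ref{t:exact} depend on $n$. For a single square-free ternary word, Theorem~\ref{t:lower} shows that the least possible value of $\liminf p(n)/n$ is $3$, attained by $\T$. For the linear growth constant we know only that the infimum lies between $3$ and the value $\frac{10}3$ attained by $\T$. So one asymptotic form of the conjecture of Shallit and Shur may still be true; we have neither proved nor refuted it.

\begin{openquestion}
Is the linear growth constant of every square-free infinite word at least $\frac{10}3$?
\end{openquestion}

\end{document}
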